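\documentclass[aps,prd,amsmath,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,mathrsfs}
\newcommand{\Scri}{\mathscr{I}^+}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ph}{{\rm phys}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Well-posed tetrad evolution on conformally compactified constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperbolic-elliptic tetrad formulation of the vacuum Einstein equations on conformally compactified constant mean curvature hypersurfaces is locally well posed, with future null infinity included in the domain. The field equations are those of Bardeen, Sarbach and Buchman. We replace their boundary conditions on the potentials of the 3D Nester gauge by Dirichlet conditions, and we adjust the boundary value of the lapse so that coordinate time remains Bondi time. For all smooth data satisfying the constraints and the Penrose regularity condition, without assumptions of symmetry or smallness, the system has a unique solution, which depends continuously on such data. The constraints propagate, and the formally singular terms in the evolution equations are H\"older continuous up to null infinity.
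\end{abstract}

\maketitle

\section{Introduction}

Gravitational waveforms are defined at future null infinity ($\Scri$). The most direct way to compute them is to evolve the Einstein equations on hyperboloidal hypersurfaces, compactified so that $\Scri$ is the edge of the grid. The equations for the conformal metric then contain inverse powers of a conformal factor $\Omega$ which vanishes there. Friedrich~\cite{F83} removed these terms by adding the rescaled Weyl tensor and other curvature quantities to the variables, and proved that smooth hyperboloidal data develop a smooth piece of $\Scri$. Recent numerical work either uses a regular curvature-based system~\cite{ZNB} or evolves the singular equations with a prescribed conformal factor~\cite{VV,ZO}.

Another approach uses constant mean curvature (CMC) hypersurfaces and determines the conformal factor and the gauge by elliptic equations. It was developed in metric variables by Moncrief and Rinne~\cite{MR09} and tested numerically by Rinne~\cite{R10}. Bardeen, Sarbach and Buchman~\cite{BSB} (hereafter BSB) gave a first-order tetrad version based on the 3D Nester gauge~\cite{N89}. The analyses of $\Scri$ in Refs.~\cite{MR09,BSB} assume a solution with a suitable asymptotic expansion and show that the singular terms then have finite limits. BSB left the well-posedness of their system open. The theorem of Andersson and Moncrief~\cite{AM03} for a related system concerns compact hypersurfaces, where there are no singular terms. Individual hyperboloidal CMC hypersurfaces in given spacetimes were constructed in Refs.~\cite{AI99,Tam}. To our knowledge, no existence or uniqueness theorem has been obtained for an evolution system of this type on a domain reaching $\Scri$.

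Here we prove such a theorem for the nonlinear BSB equations, after a change in their boundary conditions. Three difficulties have to be overcome. First, CMC hypersurfaces are in general not smooth at $\Scri$~\cite{AC94,BSB}, so the evolution does not preserve smoothness of the data. Second, the boundary conditions on the Nester gauge contain a hidden evolution equation on the sphere at infinity. With our conditions this equation is parabolic, with the correct sign for all data. Third, the constraint propagation equations are singular at $\Scri$, and they are nonlocal when $\Omega$ is found from the Hamiltonian constraint. We compute their singular terms exactly and show that a weighted energy controls them.

Existence is obtained by constructing the complete gauge in the spacetime provided by Friedrich's theorem. Uniqueness is proved for the system one would actually solve numerically, in which the momentum and triad constraints are imposed only on the initial data. We do not prove existence for data which violate the constraints.

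We give the equations in Sec.~\ref{Sec:Eqs}, and the regularity conditions and the theorem in Sec.~\ref{Sec:Reg}. The gauge is constructed in Sec.~\ref{Sec:Gauge}, uniqueness is shown in Sec.~\ref{Sec:Unique}, and the proof is completed in Sec.~\ref{Sec:Summary}. In Sec.~\ref{Sec:Discussion} we compare with the original boundary conditions and describe what remains open. Appendix~\ref{App:Constraints} treats constraint propagation, and Appendix~\ref{App:Dirac} contains two lemmas on the Dirac equation.

Our sign conventions are those of BSB, and $\doteq$ denotes equality at $\Scri$. The unit of length is chosen so that the physical mean curvature is $3$. Quantities refer to the conformal metric $\Omega^2 g_\ph$ unless they are labeled ``phys'', and we drop the tildes and hats of BSB.

\section{Basic Equations}
\label{Sec:Eqs}

\subsection{Evolution and gauge equations}

Let $\Sigma$ be a compact, connected, oriented three-manifold whose boundary consists of one or more spheres. The dynamical variables are the triad $D_a=B_a{}^i\partial_i$, its connection coefficients $N_{ab}$, and the trace-free extrinsic curvature $K_{ab}$. Both matrices are symmetric and traceless, which for $N_{ab}$ expresses the conformal Nester gauge. The gauge variables are $\Omega$, the lapse $\alpha$, the shift $\beta_a$, and two potentials $\psi$ and $\zeta_a$. The potentials determine $k=\alpha\tilde K/3$ and $u_a=\alpha\tilde\omega_a$, where $\tilde K$ is the conformal mean curvature and $\tilde\omega_a$ the angular velocity of the triad.

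We use the abbreviations
\begin{gather*}
w_a=D_a\Omega,\qquad \Delta=D_aD_a,\qquad (\curl V)_a=\varepsilon_{abc}D_bV_c,\qquad m_a=\varepsilon_{abc}K_{bd}N_{dc},\\
\nabla_aV_b=D_aV_b-\varepsilon_{bcd}N_{ac}V_d,\qquad H_{ab}[f]=\nabla_{(a}\nabla_{b)}f,\\
\rho_{ab}=-\varepsilon_{cd(a}D_cN_{b)d}+2N_{ac}N_{cb}-\delta_{ab}|N|^2,\qquad
M_{ab}=\alpha K_{ab}+k\delta_{ab}+\varepsilon_{acb}u_c .
\end{gather*}
The derivative along $\alpha$ times the unit normal is $X=\partial_t-\beta_aD_a$. Its Fermi-Walker version, $\XX V=XV+u\times V$, acts on every triad index. For any matrix $C$ we set
\begin{equation}
\mathcal N_{ab}[C]=-\varepsilon_{acd}D_cM_{db}+M_{ca}C_{cb}+C_{ac}M_{cb}-3kC_{ab}.
\label{Eq:Ndef}
\end{equation}
The vacuum evolution equations of BSB can then be written as
\begin{align}
[X,D_a]&=-M_{ab}D_b,\label{Eq:B}\\
XN_{ab}&=\{\mathcal N_{(ab)}[N]\}^{TF},\label{Eq:N}\\
\XX K_{ab}&=T_{ab}-\Big(k+\frac{2\alpha}{\Omega}\Big)K_{ab},\qquad
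T=\Big\{-\alpha\rho+H[\alpha]-\frac{2\alpha}{\Omega}H[\Omega]\Big\}^{TF}.\label{Eq:K}
\end{align}
The conformal factor, the lapse and the minimal strain shift satisfy
\begin{align}
\Omega\Delta\Omega-\tfrac32(|w|^2-1)&=\tfrac14\Omega^2(|K|^2+|N|^2),\label{Eq:Ham}\\
\Omega\Delta\alpha-3w\cdot D\alpha+\alpha\Delta\Omega&=\tfrac12\Omega\alpha(|N|^2+3|K|^2),\label{Eq:Lapse}\\
\nabla_b\big(\nabla_{(a}\beta_{b)}+\alpha K_{ab}+k\delta_{ab}\big)&=0.\label{Eq:Shift}
\end{align}
The Nester gauge is preserved by the equations
\begin{equation}
D_au_a=-\alpha K_{ab}N_{ab},\qquad 2Dk+\curl u=\alpha\mu,\qquad
\mu_a=K_{ab}\Big(\frac{D_b\alpha}{\alpha}+\frac{2w_b}{\Omega}\Big)-m_a,
\label{Eq:Nester}
\end{equation}
which form a second-order elliptic system for the potentials when we substitute
\begin{equation}
2k=c-D_a\zeta_a,\qquad u=D\psi+\curl\zeta .
\label{Eq:Pot}
\end{equation}
BSB simplify the result by commuting derivatives. We do not, which makes no difference when the constraints hold. We have also added a prescribed smooth function $c(t)$. Its only effect is to rescale $\Omega$ by $\exp\int c\,dt/2$, together with the other fields according to their conformal weights. In the existence and uniqueness proofs we may therefore take $c=0$.

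The remaining constraints are the vanishing of the quantities $G_{ab}$, $Q_a$, $P_a$ and $F$ defined by
\begin{gather}
\varepsilon_{acd}D_cD_d=(N_{ab}+G_{ab})D_b,\qquad Q_a=D_bN_{ab},\nonumber\\
P_a=\nabla_bK_{ab}-\frac{2}{\Omega}K_{ab}w_b,\qquad X\Omega=-\alpha+(k+F)\Omega .
\label{Eq:Constraints}
\end{gather}
They are not part of the evolution system. When they hold, $N_{ab}$ is the Levi-Civita connection, $\rho_{ab}$ is its Ricci tensor, and Eqs.~(\ref{Eq:B}--\ref{Eq:Nester}) are the vacuum Einstein equations in this gauge~\cite{BSB}.

\subsection{Boundary conditions}

Equation~(\ref{Eq:Ham}) gives $|w|=1$ where $\Omega=0$, so the outward unit normal to $\partial\Sigma$ is $s=-w$. On each component of $\partial\Sigma$, fix a unit round metric $q$ conformal to the initial induced metric. We impose
\begin{equation}
\Omega\doteq0,\qquad \beta_a\doteq-\alpha s_a,\qquad
\psi\doteq0,\qquad \zeta_a\doteq0,\qquad \alpha^2\,dA_q\doteq dA,
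\label{Eq:BC}
\end{equation}
where $dA$ is the induced area element. The first three conditions are those of BSB. They leave the normal component of $\zeta_a$ free, determine it by requiring that the cuts of $\Scri$ remain round, and take the boundary lapse to be constant. We give up roundness and let the lapse compensate for the change of scale.

\section{Regularity Conditions at $\Scri$}
\label{Sec:Reg}

We call initial data $(B_a{}^i,N_{ab},K_{ab},\Omega)$ \emph{regular} if they are smooth on $\Sigma$, with $\Omega>0$ in the interior and $\Omega\doteq0$, if they satisfy Eq.~(\ref{Eq:Ham}) and $G=P=0$, and if they satisfy the Penrose regularity condition
\begin{equation}
\big\{\Omega^{-1}(H[\Omega]+K)+\rho-K^2\big\}^{TF}\doteq0,\qquad
\varepsilon_{cd(a}\nabla_cK_{b)d}\doteq0 .
\label{Eq:Penrose}
\end{equation}
These expressions are the electric and magnetic parts of the Weyl tensor, and the first equation includes the zero-shear condition. A smooth function which vanishes on $\partial\Sigma$ is divisible by $\Omega$. The Schouten tensor and the rescaled Weyl tensor of regular data are therefore smooth, and the data are smooth hyperboloidal data in Friedrich's sense. Such data exist in abundance~\cite{ACF92,ASA}. Requiring the Nester gauge does not restrict the physical data, by Lemma~\ref{Lem:Frame} of Appendix~\ref{App:Dirac}.

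The solution has to lie in a larger class, which allows for logarithms. Fix $0<\gamma<1$ and an interval $I=[0,t_1]$. We write $f\in\CC^j$ if
\[
V_1\cdots V_m f\in C^{j,\gamma}(I\times\Sigma)
\]
for all $m\geq0$ and all smooth vector fields $V_i$ tangent to $I\times\partial\Sigma$. The corresponding H\"older norms define the topology of $\CC^j$. If $x$ is a smooth boundary defining function, an equivalent condition is that $f$ is a smooth function plus a remainder, all of whose $V$-derivatives are $O(x^{j+\gamma})$. Such functions are smooth in the interior and have smooth boundary values. The space $\CC^j$ is an algebra and is stable under composition with smooth functions. Differentiation maps $\CC^{j+1}$ to $\CC^j$, and multiplication by $x$ maps $\CC^j$ onto the elements of $\CC^{j+1}$ which vanish at the boundary.

By a \emph{solution} we mean fields satisfying Eqs.~(\ref{Eq:B}--\ref{Eq:Pot}) and~(\ref{Eq:BC}), with a nondegenerate triad, $\alpha>0$ everywhere, $\Omega>0$ in the interior, and
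\begin{equation}
B_a{}^i,\ N_{ab},\ K_{ab}\in\CC^1,\qquad
\Omega,\ w_a,\ \alpha,\ \beta_a,\ \psi,\ \zeta_a\in\CC^2 .
\label{Eq:Class}
\end{equation}
Equations~(\ref{Eq:K}) and~(\ref{Eq:Nester}) then show that the formally singular terms $\Omega^{-1}(H[\Omega]+K)^{TF}$ and $\Omega^{-1}K_{ab}w_b$ belong to $\CC^0$. In particular they are H\"older continuous up to $\Scri$.

\begin{theorem}
\label{Thm}
Let regular initial data, the metric $q$, the function $c$ and the exponent $\gamma$ be given.
\begin{enumerate}
\item[(i)] For some $t_1>0$ there is a solution on $[0,t_1]\times\Sigma$ with these data. It satisfies the Penrose regularity condition at all times, and $t$ is a Bondi time on $\Scri$.
\item[(ii)] Every solution with these data satisfies $G=Q=P=F=0$. It therefore defines a vacuum spacetime foliated by CMC hypersurfaces.
\item[(iii)] Any two solutions with these data agree on their common interval of definition.
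\item[(iv)] If a sequence of regular data, with their metrics $q$, converges in $C^\infty$ to the given data, then from some term on the solutions exist on a common interval, and they converge in the spaces~(\ref{Eq:Class}).
\end{enumerate}
\end{theorem}

The class cannot be improved in general to $K_{ab}\in\CC^2$, because of the $x^2\log x$ term in the extrinsic curvature found in Refs.~\cite{AC94,BSB}.

\section{Gauge Conditions}
\label{Sec:Gauge}

We start from Friedrich's theorem~\cite{F83} in the following form. Regular data are induced on $\{0\}\times\Sigma$ by a vacuum metric $x^{-2}\bar g$, where $\bar g$ is a smooth Lorentzian metric on $[0,\tau_0)\times\Sigma$ and $x$ is a smooth defining function of the lateral boundary $\Scri$. This boundary is null and shear-free, and the Weyl tensor vanishes on it. The fields are obtained from a symmetric hyperbolic system, so they depend continuously on the data. The construction is local, and the number of boundary components plays no role. For convenience we extend $\bar g$ and $x$ smoothly to negative times, without imposing any equation there. Bars will refer to $\bar g$.

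\subsection{CMC slicing}
\label{SubSec:CMC}

Since $\Scri$ is shear-free, we can rescale $x$ so that every cut has the metric $q$, the cuts being identified along the generators. The gradient $\bar\nabla x$ is tangent to the generators. Choose a time function $\tau$ which vanishes on the initial hypersurface and satisfies $\bar\nabla x(\tau)\doteq1$. Then $\tau$ is a Bondi time on $\Scri$.

A hypersurface with unit normal $\bar n$ and conformal mean curvature $\bar K$ has physical mean curvature $x\bar K-3\bar n(x)$. Adding $c_1x$ to $\tau$ changes $|\bar\nabla\tau|^2$ on $\Scri$ by $2c_1$, so we can arrange that the lapse of $\tau$ equals $1$ there. Then $\bar n(x)\doteq-1$, and the level sets have mean curvature $3+O(x)$. For $j=2,3$, adding $c_jx^j$ to $\tau$ changes their mean curvature by $j(4-j)c_jx^{j-1}+O(x^j)$. We may therefore assume that it is $3+O(x^3)$. All three corrections can be taken to vanish at $\tau=0$, where the mean curvature is exactly $3$.

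Near $\Scri$ we use as spatial coordinates $x$ and angles $\theta^A$. The angles are constant along the generators and along the curves normal to the cuts within the level sets of $\tau$. The metric of these level sets is then
\begin{equation}
dx^2+q+O(x).
\label{Eq:Collar}
\end{equation}
We extend these coordinates to a product structure $(\tau,p)$, $p\in\Sigma$, which agrees with the given one at $\tau=0$.

We look for the CMC hypersurfaces as graphs $\tau=t+W(p)$. Let $C^{j,\gamma}_\nu$ denote $x^\nu$ times the H\"older space of the initial physical metric, which is asymptotically hyperbolic. The mean curvature of the graph, minus $3$, has the form
\[
\mathcal K(t,W)=x\,a^{ij}\partial_i\partial_jW+b,
\]
where $a^{ij}$ and $b$ are smooth functions of $(t,p,W,\partial W)$, and $b(t,p,0,0)=O(x^3)$ for $t\geq0$. Thus $\mathcal K$ maps small $t\geq0$ and small $W\in C^{2,\gamma}_{3+\gamma}$ smoothly into $C^{0,\gamma}_{2+\gamma}$, and $\mathcal K(0,0)=0$. Its derivative with respect to $W$ at the origin is
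\begin{equation}
W\mapsto\big(\Delta_\ph-3-\Omega^2|K|^2\big)(\bar\alpha W/x),
\label{Eq:Jacobi}
\end{equation}
where $\bar\alpha$ is the lapse of $\tau$. By Theorem~C of Lee~\cite{Lee}, $\Delta_\ph-3$ is an isomorphism from $C^{2,\gamma}_\nu$ to $C^{0,\gamma}_\nu$ for $-1<\nu<3$, since it has indicial radius $2$ and no $L^2$ kernel. The last term in the operator is a compact perturbation, and for $\nu=2+\gamma$ it creates no kernel, by the maximum principle. The implicit function theorem gives a solution $W(t)$, smooth in $t$, with $W(0)=0$.

To control tangential derivatives we use the parameter trick of Angenent~\cite{Ang}. Choose a ball about $W=0$ on which the derivative of $\mathcal K$ stays close to~(\ref{Eq:Jacobi}). Then $\mathcal K(t,\cdot)$ is injective on this ball, and so is every map $C^1$-close to it. Take $t_1$ so small that $W(t)$ remains well inside the ball. Let $\Phi_z$, $z\in\mathbb R^m$, be the composition of the flows of $m$ vector fields tangent to $\partial\Sigma$. For small $z$ the function $W(t)\circ\Phi_z$ lies in the ball and solves the CMC equation of the pulled-back spacetime, which depends smoothly on $z$. By injectivity it coincides with the solution given by the implicit function theorem with parameters $(t,z)$, and so it is smooth in these parameters. Differentiating at $z=0$, we find that all $V$-derivatives of $W$ are $O(x^{3+\gamma})$, on an interval independent of $m$. In particular, $W\in\CC^3$.

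At $t=0$ the function $\bar\alpha(1+\partial_tW)/x$ is annihilated by the elliptic operator in Eq.~(\ref{Eq:Jacobi}), and it is positive near infinity. By the maximum principle it is positive everywhere. For small $t_1$ the graphs therefore form a foliation, and they lie in the vacuum region $\tau\geq0$.

From now on we use $(t,p)$ as coordinates. The spatial metric, the lapse and the shift of $\bar g$ belong to $\CC^2$. Equation~(\ref{Eq:Collar}) still holds, and
\begin{equation}
\bar\alpha\doteq1,\qquad X\doteq\partial_t+\bar s .
\label{Eq:Outflow}
\end{equation}
The vector field $X$ is the physical lapse times the physical normal, so it depends only on the foliation. It flows out of the domain through $\Scri$.

\subsection{3D Nester gauge}

We use the relation between the Nester gauge and the Dirac equation found by Dimakis and M\"uller-Hoissen~\cite{DM89}, writing spinors as quaternions with imaginary units $i_a$. The Dirac operator of a general triad is
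\[
\Dir=i_a(D_a-n_a)+\tfrac12N_{cc},\qquad n_a=\tfrac12\varepsilon_{abc}N_{bc}.
\]
It is formally self-adjoint for the real inner product $\langle\cdot,\cdot\rangle$ on the quaternions. The conformal Nester gauge is the condition $\Dir1=0$.

Let $\bar D_a$ be the $\bar g$-orthonormal triad obtained on each hypersurface from the initial triad by the Gram-Schmidt process. Its components lie in $\CC^2$. A nowhere vanishing quaternion field $\xi$ defines a new triad and conformal factor by
\begin{equation}
i_aD_a=|\xi|^{-1}\,\xi^{-1}i_a\xi\,\bar D_a,\qquad \Omega=|\xi|x,\qquad \alpha=|\xi|\bar\alpha .
\label{Eq:Frame}
\end{equation}
Covariance of the Dirac operator under rotations and rescalings reads
\begin{equation}
\bar\Dir(\xi\eta)=|\xi|\,\xi\,\Dir\eta .
\label{Eq:Cov}
\end{equation}
Hence the new triad is in the Nester gauge if and only if $\bar\Dir\xi=0$. The initial data correspond to the smooth real solution $\xi_0=\Omega/x$.

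Define $\bar k,\bar u_a\in\CC^1$ by Eq.~(\ref{Eq:B}) for the triad $\bar D_a$, and put $\bar\nabla_X=X+\bar k+\frac12\bar u_ai_a$. Differentiating Eq.~(\ref{Eq:Frame}) along $X$ gives
\[
2k+u_ai_a=2\,\xi^{-1}\bar\nabla_X\xi .
\]
With $\eta=\psi+\zeta_ai_a$ and $c=0$, Eq.~(\ref{Eq:Pot}) states that $2k+u_ai_a=\Dir\eta$. Setting $\chi=\xi\eta/2$ and using Eq.~(\ref{Eq:Cov}), we see that the triad gauge and its boundary conditions amount to
\begin{equation}
\bar\Dir\xi=0,\qquad \bar\nabla_X\xi=|\xi|^{-1}\bar\Dir\chi,\qquad \chi\doteq0 .
\label{Eq:Gauge}
\end{equation}

\subsection{Evolution of the Nester gauge}
\label{SubSec:Evol}

We solve Eq.~(\ref{Eq:Gauge}) by reducing it to an equation for the boundary value $\varphi$ of $\xi$. The commutator $\mathcal P=[\bar\nabla_X,\bar\Dir]$ is a first-order spatial operator with coefficients in $\CC^0$. Given $t$ and $\varphi$, define $\xi$ and $\chi$ by the Dirichlet problems
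\begin{equation}
\bar\Dir^2\xi=0,\quad \xi\doteq\varphi,\qquad\qquad
\bar\Dir\big(|\xi|^{-1}\bar\Dir\chi\big)=-\mathcal P\xi,\quad\chi\doteq0 .
\label{Eq:Ext}
\end{equation}
They are uniquely solvable by Lemma~\ref{Lem:Dirichlet}, on the open set of $(t,\varphi)$ for which $\xi$ has no zeros. This set contains the initial data, where $\xi=\xi_0$. By Eq.~(\ref{Eq:Outflow}), the boundary value of the middle equation in~(\ref{Eq:Gauge}) is
\begin{equation}
\partial_t\varphi+\Lambda\varphi=\mathcal F(t,\varphi),\qquad
\mathcal F\doteq\big(\Lambda\varphi-\bar s(\xi)\big)-\big(\bar k+\tfrac12\bar u_ai_a\big)\varphi+|\xi|^{-1}\bar\Dir\chi .
\label{Eq:Parabolic}
\end{equation}
Here $\Lambda$ is the Dirichlet-to-Neumann operator of the flat unit ball, which multiplies spherical harmonics of degree $\ell$ by $\ell$.

The essential point is that $\mathcal F$ loses no derivatives. Fix $0<\gamma'\leq\gamma$. On a single hypersurface, let $\CC^j_m$ be the Banach space of functions whose derivatives of order at most $m$ along vector fields tangent to $\partial\Sigma$ lie in $C^{j,\gamma'}(\Sigma)$. Suppose that $\varphi\in C^{m+2,\gamma'}$, $m\geq0$. Lemma~\ref{Lem:Dirichlet} gives $\xi\in\CC^2_m\subset\CC^1_{m+1}$. The coefficients and the source of the second problem in~(\ref{Eq:Ext}) then lie in $\CC^0_{m+1}$, so $\chi\in\CC^2_{m+1}$. The last term of $\mathcal F$ is therefore in $C^{m+2,\gamma'}$, and so is the middle one.

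For the first term, let $\xi^\flat$ be the harmonic extension of $\varphi$ to the flat unit ball with radial coordinate $1-x$, cut off outside a collar. Standard estimates for harmonic functions give $\xi^\flat\in C^{m+2,\gamma'}$ and $x\,\partial^{m+3}\xi^\flat\in C^{0,\gamma'}$. By Eq.~(\ref{Eq:Collar}), $-\bar\Dir^2$ differs from the flat Laplacian by $x$ times a second-order operator, plus terms of lower order, all with coefficients in $\CC^0$. Hence $\bar\Dir^2\xi^\flat\in\CC^0_{m+1}$. Since $\xi-\xi^\flat\doteq0$, the lemma gives $\xi-\xi^\flat\in\CC^2_{m+1}$. The normal derivative of this difference is $\bar s(\xi)-\Lambda\varphi$, which therefore lies in $C^{m+2,\gamma'}$.

Every step is a product, a composition with a smooth function, or the inversion of a linear operator depending smoothly on the arguments. Thus $\mathcal F$ is a smooth function of $t$ and $\varphi\in C^{m+2,\gamma'}$ with values in the same space.

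The function $e^{-t\Lambda}\varphi$ is the harmonic extension of $\varphi$ evaluated at radius $e^{-t}$. For noninteger $0<\nu\leq\nu'$ and $t\leq1$, the operator $e^{-t\Lambda}$ therefore maps $C^\nu$ to $C^{\nu'}$ with norm at most $Ct^{\nu-\nu'}$. For small $t_1$, the contraction principle gives a solution of
\begin{equation}
\varphi(t)=e^{-t\Lambda}\varphi(0)+\int_0^te^{-(t-t')\Lambda}\mathcal F(t',\varphi(t'))\,dt'
\label{Eq:Duhamel}
\end{equation}
which is continuous with values in $C^{2,\gamma}$. If $\varphi$ is continuous with values in $C^{m+2,\gamma'}$, the same formula shows that it is continuous with values in $C^{m+3,\gamma''}$ for every $\gamma''<\gamma'$, because $\varphi(0)$ is smooth. By induction, and by Eq.~(\ref{Eq:Parabolic}) for the time derivatives, $\varphi$ is smooth on $I\times\partial\Sigma$. Lemma~\ref{Lem:Dirichlet} now gives $\xi,\chi\in\CC^2$.

It remains to verify Eq.~(\ref{Eq:Gauge}) in the interior. Put
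\[
\Xi=\bar\Dir\xi,\qquad \Upsilon=\bar\nabla_X\xi-|\xi|^{-1}\bar\Dir\chi .
\]
Equations~(\ref{Eq:Ext}) and~(\ref{Eq:Parabolic}) give $\bar\Dir\Xi=0$, $\bar\Dir\Upsilon=\bar\nabla_X\Xi$ and $\Upsilon\doteq0$. Consequently
\[
\int\langle\Xi,\bar\nabla_X\Xi\rangle=\int\langle\bar\Dir\Xi,\Upsilon\rangle=0,
\]
and since $X$ is outflowing,
\[
\frac{d}{dt}\int_\Sigma|\Xi|^2\leq C\int_\Sigma|\Xi|^2-\int_{\partial\Sigma}|\Xi|^2 .
\]
Initially $\Xi=0$, so $\Xi$ vanishes at all times. Then $\bar\Dir\Upsilon=0$ and $\Upsilon\doteq0$, and Lemma~\ref{Lem:Dirichlet} gives $\Upsilon=0$.

Equation~(\ref{Eq:Frame}) now defines a Nester triad with components in $\CC^2$. We have $N_{ab},K_{ab}\in\CC^1$, $\Omega\in\CC^3$ and $w_a,\alpha,\eta\in\CC^2$. On the boundary $\alpha=|\xi|$ and the induced metric is $|\xi|^2q$, which is the last condition in Eq.~(\ref{Eq:BC}).

\subsection{Shift condition}
\label{SubSec:Shift}

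Equation~(\ref{Eq:Shift}) is a linear, strongly elliptic equation on each hypersurface, with coefficients and source in $\CC^0$ and smooth Dirichlet data. A solution of the homogeneous problem is a Killing field vanishing on the boundary, and so it is zero. The argument of Lemma~\ref{Lem:Dirichlet} gives a unique solution $\beta\in\CC^2$.

The final spatial coordinates are transported from $t=0$ along $X+\beta=\partial_t+Z$. Here $Z=\beta-\bar\beta\in\CC^2$ vanishes on the boundary. We check that this change of coordinates respects the function spaces. Split $Z$ into a smooth field vanishing on the boundary and a remainder of order $x^{2+\gamma}$, and remove the smooth part by its own flow. In the coordinates $(t,\log x,\theta)$, the remaining vector field and all its derivatives are $O(x^{1+\gamma})$. Its flow has bounded derivatives of all orders in these coordinates. In the original coordinates, the flow and its inverse therefore differ from the identity by remainders whose $V$-derivatives are all $O(x^{2+\gamma})$. Composition with these maps preserves $\CC^j$ for $j\leq2$. The scalars in Eq.~(\ref{Eq:Class}) keep the stated regularity, and the new triad components $B_a{}^i$ lie in $\CC^1$.

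\section{Uniqueness}
\label{Sec:Unique}

Consider two solutions with the same data, and mark the second by a prime. By Appendix~\ref{App:Constraints}, both satisfy the constraints. We show that they agree for a short time. This suffices, since the set of times up to which they agree is closed, and the argument uses only the regularity~(\ref{Eq:Class}).

Along a causal curve,
\[
\frac{d\Omega}{dt}\leq X\Omega+\alpha|w|\leq C\Omega ,
\]
so no past-directed causal curve reaches the boundary from the interior. Each solution is thus a globally hyperbolic future development of the physical data. By the theorem of Choquet-Bruhat and Geroch~\cite{CBG}, both embed isometrically in the maximal development. This does not yet identify their boundaries or their time functions.

\subsection{The time function at $\Scri$}

For small $\sigma>0$, consider the conformal null geodesics which start on the surface $\Omega=\sigma$ of the initial hypersurface, with tangent $L=|w|X/\alpha-w_aD_a$. Label them by $\sigma$ and by angles $\theta$ in a fixed collar. The tetrad and its connection coefficients are $C^1$ up to $\Scri$, so the geodesic flow is $C^1$. Since $L(\Omega)=-2+O(\sigma)$, these geodesics reach $\Scri$ transversally and fill a neighborhood of the initial cut. In this neighborhood $(\sigma,\theta)$ are $C^1$ coordinates on $\Scri$.

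By the Gauss lemma, $L$ is minus the spacetime gradient of $\sigma$. On $\Scri$ the gradient of $\Omega$ is $\partial_t/\alpha$. At the endpoint of a geodesic we therefore have
\[
E\equiv-L(\Omega)\doteq\partial_t\sigma/\alpha>0 .
\]

The physical geodesics are the same for the two solutions, and so is their physical affine parameter $\lambda$, measured from the initial hypersurface. Let $l$ be the conformal affine distance to the endpoint. Then $\Omega=l\,e(\sigma,\theta,l)$, where $e$ is $C^1$ and equals $E$ at $l=0$, and $d\lambda=-dl/\Omega^2$. It follows that $\lambda\Omega\to1/E$ as $\lambda\to\infty$. At fixed $l$, the derivatives of $\lambda$ with respect to $\sigma$ and $\theta$ are $O(1/l)$, while $\partial_l\lambda=-1/(le)^2$. The hypersurfaces of constant $\lambda$ therefore converge to $\Scri$ in $C^1$, locally uniformly in $\sigma>0$. The pullback of $\lambda^{-2}g_\ph$ to these hypersurfaces converges to $E^2$ times the metric induced on $\Scri$.

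This limit is a degenerate metric in the coordinates $(\sigma,\theta)$, and it is defined by the physical spacetime alone. Its kernel determines the generators. These are therefore the same for both solutions, and by continuity they start at the same points of the initial cut. By Eq.~(\ref{Eq:BC}), the transverse area element of the limit is
\[
E^2\alpha^2dA_q=(\partial_t\sigma)^2dA_q .
\]
Hence $\partial_t\sigma=\partial_{t'}\sigma$ along every generator, and $t=t'$ at the endpoint of every geodesic in the family.

\subsection{The foliation, the triad and the coordinates}

For small $t_0>0$ the hypersurface $t'=t_0$ lies in the region covered by the first solution. Near infinity this follows from the construction just given, and elsewhere from compactness. On this hypersurface $t$ tends to $t_0$ at infinity. If $t$ is not identically $t_0$, it has an interior extremum different from $t_0$. At that point the hypersurface touches a level set of $t$ from one side, and both have mean curvature $3$. The strong maximum principle makes $t$ constant, which is a contradiction. Thus $t=t'$ for a short time, and so $X=X'$.

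In both solutions $X$ is $C^1$ up to the boundary and transversal to it. Following its integral curves back to $t=0$ gives $C^1$ coordinates on each closed domain, and these coordinates agree in the interior. The identification of the two solutions therefore extends to a $C^1$ diffeomorphism up to $\Scri$. The ratio $\Omega'/\Omega=\alpha'/\alpha$ is $C^1$ and positive. The rotation between the triads is continuous up to $\Scri$. Its derivatives are given by the transformation law of the connection coefficients, so it is $C^1$ as well.

Now take the first solution as the barred reference in Eq.~(\ref{Eq:Frame}). Equation~(\ref{Eq:Gauge}) has the two solutions $1$ and $\xi$, which are $C^1$ and agree initially. Their difference $\delta=\xi-1$ satisfies $\bar\Dir\delta=0$. Integrating by parts with $\chi\doteq0$ gives
\[
\int\langle\delta,\bar\nabla_X1\rangle=0,\qquad \int|\xi|\langle\delta,\bar\nabla_X\xi\rangle=0 .
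\]
Subtracting,
\[
\int\langle\delta,\bar\nabla_X\delta\rangle=\int(1-|\xi|)\langle\delta,\bar\nabla_X\xi\rangle\leq C\int|\delta|^2 .
\]
Since $X$ is outflowing, Gronwall's inequality gives $\delta=0$. The triads, conformal factors and lapses agree, and by Lemma~\ref{Lem:Dirichlet} so do the potentials. The two shifts solve the same Dirichlet problem, so they agree too. Finally, the two sets of spatial coordinates are transported from the same initial values along the same vector field $X+\beta$.

\section{Summary}
\label{Sec:Summary}

We can now complete the proof of Theorem~\ref{Thm}. The fields constructed in Sec.~\ref{Sec:Gauge} describe a vacuum metric in CMC slicing and the conformal Nester gauge, so they satisfy Eqs.~(\ref{Eq:B}--\ref{Eq:Lapse}) and~(\ref{Eq:Nester}). Equations~(\ref{Eq:Shift}), (\ref{Eq:Pot}) and~(\ref{Eq:BC}) hold by construction. The Weyl tensor vanishes on $\Scri$ because it does so for $\bar g$, and $t\doteq\tau$ is a Bondi time. This proves (i). Part (ii) is proved in Appendix~\ref{App:Constraints}, and part (iii) in Sec.~\ref{Sec:Unique}.

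For (iv), extend the convergent data smoothly across $\partial\Sigma$ by a continuous linear extension operator. Friedrich's metrics then converge in $C^\infty$ on a common domain. The normalizations in Sec.~\ref{SubSec:CMC} involve only algebraic equations, ordinary differential equations and smooth extensions, so they can be chosen to converge as well. We apply the implicit function theorem with the data as an additional parameter. The functions $W$ then exist on a common interval and converge together with their derivatives in $t$ and $z$, hence in $\CC^3$. In the same way, the solutions of Eq.~(\ref{Eq:Duhamel}) exist on a common interval and converge in $C^{2,\gamma}$. The induction following that equation improves this to convergence in $C^\infty$. The remaining steps are inversions of linear elliptic operators and the flow of $Z$, which are continuous in the stated spaces. This finishes the proof.

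\section{Discussion}
\label{Sec:Discussion}

There are two reasons for our change of boundary conditions. The first is solvability. The BSB condition which keeps the cuts round is $2k\doteq\alpha\kappa$, where $\kappa$ is the mean curvature of $\partial\Sigma$. It was proposed for a connected boundary, and it does not extend to data with several ends. Consider the umbilic CMC hypersurface of the Kruskal spacetime of mass $m_0>0$, with metric
\[
\frac{dr^2}{1-2m_0/r+r^2}+r^2q
\]
continued through its throat. It is conformal to a flat spherical shell, and the Cartesian triad gives regular data with $N=K=0$. Equation~(\ref{Eq:Nester}) becomes $2Dk+\curl u=0$, so $k$ is harmonic and its gradient has no flux through a concentric sphere. The BSB condition requires $k$ to be a positive constant on the outer sphere and a negative constant on the inner one. This is impossible. Theorem~\ref{Thm} applies to these data with no special treatment.

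The second reason concerns the sign in the boundary evolution. If $\zeta$ is normal to the boundary but not zero, Eq.~(\ref{Eq:Pot}) gives $u_s\doteq D_s\psi+N_{ss}\zeta_s$, where the subscript denotes the normal component. A small rotation of the triad by an angle $\vartheta_a$ changes $N_{ab}$ by $-D_a\vartheta_b$ and $u_a$ by $X\vartheta_a$, to leading order. The principal part of the boundary equation is then
\[
\partial_t\vartheta_s+(\alpha+\zeta_s)D_s\vartheta_s\doteq0 .
\]
This is parabolic in the forward direction only where $\alpha+\zeta_s>0$. On the standard hyperboloid of Minkowski space the BSB conditions give $\alpha+\zeta_s=1/3$, but we know of no reason for positivity in general. This observation is not used in the proof, and we have not settled the well-posedness of the original conditions for a connected boundary.

Little is lost by giving up round cuts. The product $\alpha K_{ab}$ is unchanged by a rescaling of $\Omega$, and the barred conformal frame has unit round cuts and unit boundary lapse. The BSB formula for the asymptotic wave amplitude therefore still holds, in the form $-2\alpha K_{ab}$ projected onto the cut, and its derivative with respect to $t$ at fixed angles gives the Bondi news. In flat spacetime the gauge also relaxes to the standard one. Take the unit ball with $x=(1-|\mathbf r|^2)/2$, $X=\partial_t+\mathbf r\cdot\partial_{\mathbf r}$ and $c=2$. For any initial Nester triad, the solution has $\eta=0$ and $\xi(t,\mathbf r)=\xi(0,e^{-t}\mathbf r)$. It exists for all $t\geq0$ and approaches a constant spinor exponentially.

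Our theorem is local in time, and it does not treat matter or excision boundaries. Its existence part requires data which are smooth at $\Scri$, although the later hypersurfaces need not be. An extension to general polyhomogeneous CMC data would require a corresponding extension of the input from Friedrich's theorem.

The restriction to data satisfying the constraints may be essential in this regularity class. If we keep only the normal derivatives and the $1/\Omega$ terms in Eq.~(\ref{Eq:Prop}) below, and insert tangential components proportional to $\Omega^\nu$, we find
\[
\nu(\nu-2)(3\nu+1)=0 .
\]
The root $\nu=-1/3$ suggests that constraint violations reaching $\Scri$ generate terms of order $\Omega^{2/3}$ in $K_{ab}s_b$. This is only a formal calculation. It does indicate that a numerical implementation should monitor the tangential momentum constraint near $\Scri$, and may need to project it to zero.

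\appendix

\section{Constraint Propagation}
\label{App:Constraints}

We show that a solution with $G=P=0$ initially satisfies all the constraints. As in Friedrich and Nagy~\cite{FN99} and BSB, we treat $G$ as a torsion. The new elements are the explicit singular terms and the defect $F$, which is present because $\Omega$ is not evolved.

The symbol $O(\cdot)$ denotes an expression linear in its arguments, with coefficients bounded up to $\Scri$. By Eq.~(\ref{Eq:Class}), $G$ and $Q$ are continuous up to $\Scri$. So is $P$, because
\begin{equation}
D_b(\alpha K_{ab})=\alpha(\mu_a+P_a).
\label{Eq:muP}
\end{equation}
The boundary conditions give $X\Omega\doteq-\alpha$, so $F\in\CC^1$.

\subsection{The triad constraints}

Applying $[X,\cdot]$ to the first equation in~(\ref{Eq:Constraints}) gives $X(N+G)=\mathcal N[N+G]$. By Eqs.~(\ref{Eq:Nester}) and~(\ref{Eq:muP}),
\begin{align*}
\mathcal N_{aa}[N]&=2(D_au_a+\alpha K_{ab}N_{ab})=0,\\
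\varepsilon_{eab}\mathcal N_{ab}[N]&=2D_ek+(\curl u)_e-D_b(\alpha K_{eb})=-\alpha P_e .
\end{align*}
Subtracting Eq.~(\ref{Eq:N}), we obtain
\begin{equation}
XG_{ab}=-\tfrac12\alpha\,\varepsilon_{abc}P_c+M_{ca}G_{cb}+G_{ac}M_{cb}-3kG_{ab}.
\label{Eq:XG}
\end{equation}
The Jacobi identity for the triad reads
\begin{equation}
Q_b=-D_aG_{ab}-\varepsilon_{ace}G_{ac}(N_{eb}+G_{eb}).
\label{Eq:Jac}
\end{equation}
In the divergence of Eq.~(\ref{Eq:XG}), the term $M_{ca}D_aG_{cb}$ cancels against the commutator $[X,D_a]G_{ab}$. The other derivatives of $G$ appear only as $D_aG_{ab}$. Hence
\begin{equation}
XQ=-\tfrac12\alpha\curl P+O(P,Q,G).
\label{Eq:XQ}
\end{equation}

\subsection{The momentum constraint}

Direct calculation gives the commutator $\varepsilon_{acd}\nabla_c\nabla_dV=G_{ad}\nabla_dV+\mathcal R_a\times V$, where
\[
\mathcal R_{ab}=\rho_{ab}-\tfrac12\delta_{ab}\rho_{cc}-\tfrac12\varepsilon_{abc}Q_c+G_{ac}N_{cb},\qquad \rho_{cc}=-|N|^2 .
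\]
The Bianchi identity for a connection with torsion is $\nabla_a\mathcal R_{ab}=O(G)$. Write $Gf'$ for the vector $G_{ab}D_bf$. Using Eq.~(\ref{Eq:Jac}), we find for $f,g\in\{\alpha,\Omega\}$
\begin{align*}
\nabla_b\rho_{ab}&=\tfrac12D_a\rho_{cc}-\tfrac12(\curl Q)_a+O(Q,G),\\
\nabla_bH_{ab}[f]&=D_a\Delta f+\rho_{ab}D_bf+\tfrac12\big(Df\times Q-\curl(Gf')\big)_a+O(G),\\
D(Df\cdot Dg)&=H[f]Dg+H[g]Df+\tfrac12\big(Dg\times Gf'+Df\times Gg'\big).
\end{align*}
Denote the left-hand sides of Eqs.~(\ref{Eq:Ham}) and~(\ref{Eq:Lapse}) by $\mathcal H$ and $\mathcal L$. Inserting these three identities into the divergence of $T$ yields
\begin{align}
\nabla_bT_{ab}-\frac2\Omega T_{ab}w_b={}&\frac{2}{3\Omega}D_a\mathcal L-\frac{2\alpha}{\Omega^2}D_a\mathcal H
+\frac\alpha6D_a|N|^2-\frac{|N|^2}{3}\Big(D_a\alpha-\frac{2\alpha}{\Omega}w_a\Big)\nonumber\\
&+\alpha J_a+O(Q,G/\Omega),
\label{Eq:divT}
\end{align}
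where
\[
J=\tfrac12\curl\big(Q-G\,D\log\alpha\big)+\frac{\curl(Gw)-w\times Q}{\Omega}-\frac{3\,w\times Gw}{\Omega^2}.
\]
By Eqs.~(\ref{Eq:Ham}) and~(\ref{Eq:Lapse}), the first line on the right of Eq.~(\ref{Eq:divT}) equals $D_a(\alpha^2|K|^2)/(2\alpha)$. We now introduce the combinations
\begin{equation}
Y_a=\Omega^{-1}G_{ab}w_b,\qquad R_a=Q_a+2Y_a-G_{ab}D_b\log\alpha ,
\label{Eq:YR}
\end{equation}
in terms of which $J=\frac12\curl R-\Omega^{-1}w\times R+O(G/\Omega)$.

Put $A_{ab}=\alpha K_{ab}+k\delta_{ab}$. The equation $XN=\mathcal N[N]+O(P)$ is an algebraic rewriting of the usual commutation rule
\[
[\XX,\nabla_a]V_b=-A_{ac}\nabla_cV_b-(\nabla_bA_{ac}-\nabla_cA_{ab})V_c+O(P)V .
\]
From this and the definition of $F$,
\begin{align*}
[\XX,\nabla_b]K_{ab}&=-A_{ac}\nabla_bK_{cb}+3K_{ab}D_bk-\frac{1}{2\alpha}D_a(\alpha^2|K|^2)+O(P),\\
\XX(w_b/\Omega)&=D_b(k+F-\alpha/\Omega)-A_{bc}w_c/\Omega .
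\end{align*}
Differentiating $P$ and using Eqs.~(\ref{Eq:K}) and~(\ref{Eq:divT}), we see that all terms independent of the constraints cancel. What remains is
\[
\XX P_a=\alpha J_a-\frac{2\alpha}{\Omega}P_a-2K_{ab}D_bF+O(P,Q,G/\Omega).
\]
Together with Eqs.~(\ref{Eq:XG}) and~(\ref{Eq:XQ}), this gives the system
\begin{align}
\alpha^{-1}XP&\simeq\tfrac12\curl R-\Omega^{-1}(w\times R+2P)-2\alpha^{-1}K\,DF,\nonumber\\
\alpha^{-1}XR&\simeq-\tfrac12\curl P-\Omega^{-1}(w\times P-2Y),\label{Eq:Prop}\\
\alpha^{-1}XY&\simeq\Omega^{-1}\big(Y-\tfrac12w\times P\big),\nonumber
\end{align}
where $\simeq$ means equality up to $O(P,R,Y,G/\Omega)$.

\subsection{The conformal factor}

Next we apply $X$ to Eq.~(\ref{Eq:Ham}). The terms containing $F$ are the linearization of that equation in the direction $\delta\Omega=\Omega F$, which is $\Omega^2\Delta F-\Omega w\cdot DF-3F$. We compute the other terms with $F$ set to zero, writing $K\cdot Dw=K_{ab}D_aw_b$ and so on. Equations~(\ref{Eq:B}), (\ref{Eq:Lapse}), (\ref{Eq:Nester}) and~(\ref{Eq:muP}) give
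\[
X\mathcal H=\Omega^2\Delta k-\alpha\Omega\big[(2\mu+P)\cdot w+2K\cdot Dw\big]+3\alpha K(w,w)-\tfrac12\alpha\Omega(|N|^2+3|K|^2).
\]
The divergence of the second equation in~(\ref{Eq:Nester}) gives
\begin{align*}
\Omega^2\Delta k={}&\tfrac12\Omega^2\big[\mathcal S+P\cdot D\alpha-G_{ab}D_bu_a\big]
+\alpha\Omega\big[(P-m)\cdot w+K\cdot Dw\big]\\
&+2\Omega K(w,D\alpha)+\alpha K(w,w),
\end{align*}
where $\mathcal S=K_{ab}D_aD_b\alpha-2m\cdot D\alpha-\alpha D_am_a-N\cdot Du$. Finally, Eqs.~(\ref{Eq:N}) and~(\ref{Eq:K}) give
\[
X\big[\tfrac14\Omega^2(|K|^2+|N|^2)\big]=\tfrac12\Omega^2\mathcal S+\alpha\Omega\big[m\cdot w-K\cdot Dw\big]-\tfrac12\alpha\Omega(|N|^2+3|K|^2).
\]
Combining these expressions, we obtain the exact equation
\begin{equation}
\Omega^2\Delta F-\Omega\,w\cdot DF-3F=\tfrac12\Omega^2\big(G_{ab}D_bu_a-P\cdot D\alpha\big).
\label{Eq:F}
\end{equation}

The divergences of the triad vectors are $O(G)$, so the left-hand side is $(\Delta_\ph-3)F+\Omega^2O(G)DF$. We estimate $F$ with the Agmon-type weight $\varpi=\min(\Omega,\epsilon)^{3/2}$. In the physical metric,
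\[
\int\big(|\nabla(\varpi F)|^2+(3\varpi^2-|\nabla\varpi|^2)F^2\big)\,dV_\ph=-\int\varpi^2F(\Delta_\ph-3)F\,dV_\ph .
\]
There is no boundary term, since $F\in\CC^1$. For small $\epsilon$ we have $|\nabla\varpi|^2\leq\frac52\varpi^2$, because $|w|\doteq1$. Moreover, $\varpi^2dV_\ph$ is comparable to the conformal volume element $dV$. As long as $\sup|G|$ is small, the term $\Omega^2O(G)DF$ can be absorbed, and
\begin{equation}
\int\big(F^2+\Omega^2|DF|^2\big)\,dV\leq C\int\Omega^4\big(|P|^2+|G|^2\big)\,dV .
\label{Eq:Fest}
\end{equation}

\subsection{The energy estimate}

For a constant $C_0$ to be chosen, define
\[
\mathcal E=\int\Omega^4\big(|P|^2+|R|^2+|Y|^2+C_0|G|^2\big)\,dV .
\]
Since $R$ and $Y$ are bounded by $C/\Omega$, this is finite, and no boundary terms arise below. We have $X\Omega^4=-4\alpha\Omega^3+O(\Omega^4)$. The curl terms in Eq.~(\ref{Eq:Prop}) combine to $\alpha\Omega^4D_a(R\times P)_a$, which we integrate by parts. The contribution of $F$ is at most $C\mathcal E$, by Eq.~(\ref{Eq:Fest}). Using Eq.~(\ref{Eq:XG}) for $G$, we obtain
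\[
\frac{d\mathcal E}{dt}\leq-2\int\alpha\Omega^3\big(\mathcal Q+2C_0|G|^2\big)dV
+C_1\int\Omega^3|G|\big(|P|+|R|+|Y|\big)dV+C\mathcal E,
\]
where $C_1$ is independent of $C_0$ and
\[
\mathcal Q=4|P|^2+2|R|^2+|Y|^2+2P\cdot(w\times R)-2R\cdot Y+\tfrac12Y\cdot(w\times P).
\]
For $|w|=1$, this is bounded below by the quadratic form in $(|P|,|R|,|Y|)$ with matrix
\[
\begin{pmatrix}4&-1&-1/4\\-1&2&-1\\-1/4&-1&1\end{pmatrix}.
\]
The leading minors are $4$, $7$ and $19/8$, so $\mathcal Q$ is positive definite near $\Scri$. For large $C_0$ the first integral absorbs the second in that region. Away from $\Scri$ both are bounded by $C\mathcal E$. Hence $d\mathcal E/dt\leq C\mathcal E$.

Suppose that $G=P=0$ at some time. Then $Q=0$ by Eq.~(\ref{Eq:Jac}), so $\mathcal E=0$. By continuity $\sup|G|$ stays small for a while, and Gronwall's inequality gives $\mathcal E=0$ during that time. The set of times up to which $G$ and $P$ vanish is therefore both open and closed. Thus $G=P=Q=0$ throughout, and $F=0$ by Eq.~(\ref{Eq:Fest}).

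\section{Two Lemmas on the 3D Dirac Equation}
\label{App:Dirac}

\begin{lemma}
\label{Lem:Dirichlet}
Let $\bar\Dir$ be the Dirac operator of a triad whose Dirac equation has $C^1$ principal coefficients and a $C^1$ zeroth-order coefficient on $\Sigma$.
\begin{enumerate}
\item[(a)] A $C^1$ solution of $\bar\Dir\chi=0$ with $\chi\doteq0$ vanishes.
\item[(b)] Suppose that the triad components lie in $\CC^2$, and let $a\in\CC^1_m$ be positive. Then
\[
\chi\mapsto\big(\bar\Dir(a\bar\Dir\chi),\ \chi|_{\partial\Sigma}\big)
\]
is an isomorphism from $\CC^2_m$ onto $\CC^0_m\times C^{m+2,\gamma'}(\partial\Sigma)$. If $a\in\CC^1$, then sources in $\CC^0$ and smooth boundary values on $I\times\partial\Sigma$ give solutions in $\CC^2$.
\end{enumerate}
\end{lemma}

\emph{Proof.} For (a), extend the coefficients slightly beyond $\partial\Sigma$, and extend $\chi$ by zero. The extension is a weak solution, hence locally in $H^2$ by elliptic regularity. Applying $\bar\Dir$ again gives $|\bar\Delta\chi|\leq C(|\chi|+|\partial\chi|)$, where $\bar\Delta$ is the Laplacian on components. For a Lipschitz metric, a solution of this inequality which vanishes on an open subset of a connected manifold vanishes identically~\cite{AKS}.

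For (b), the principal part is $-a\bar\Delta$. By Schauder theory, the problem is Fredholm of index zero for $m=0$. An element of the kernel satisfies $\int a|\bar\Dir\chi|^2=0$, so it vanishes by (a). For $m>0$, pull the problem back by the flow of a vector field $V$ tangent to $\partial\Sigma$ and take difference quotients. The quotients of the coefficients and the data are bounded in the $m=0$ norms, so $V\chi\in C^{2,\gamma'}$. The function $V\chi$ solves a Dirichlet problem for the same operator, and we conclude by induction. Time derivatives are treated in the same way. \hfill$\square$

The existence of Nester triads depends on excluding zeros of a harmonic spinor. Frauendiener, Nester and Szabados~\cite{FNS} found boundary conditions which do so in special geometries. Hermann~\cite{Her} excluded zeros of eigenspinors for generic metrics on closed manifolds by a dimension count. When there is a boundary and no boundary value is prescribed, the same count can be applied to the solutions for one fixed metric.

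\begin{lemma}
\label{Lem:Frame}
Every smooth metric on $\Sigma$ is conformal to one with a smooth triad in the conformal Nester gauge.
\end{lemma}

\emph{Proof.} Extend the metric to a slightly larger connected open manifold, and choose an orthonormal triad there. This is possible because oriented three-manifolds are parallelizable. On a small ball about any point, the Dirac equation has a solution which is nonzero at that point. The Lax-Malgrange theorem~\cite{Lax,Mal} states that, for an elliptic operator whose adjoint has unique continuation, solutions on an open set can be approximated by global solutions if the complement of the set has no compact component. So for each point there is a global solution which does not vanish there.

By compactness, finitely many solutions $\xi_1,\dots,\xi_n$ have no common zero in a neighborhood of $\Sigma$. For constant quaternions $a_j$, the sum $\xi=\sum\xi_ja_j$ is again a solution, and the map $(p,a)\mapsto\xi(p)$ is a submersion onto the quaternions. By Sard's theorem, zero is a regular value of $\xi$ for almost every $a$. Since $\xi$ maps three dimensions into four, it then has no zeros. Equation~(\ref{Eq:Frame}) gives the required triad. \hfill$\square$

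\end{document}
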